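\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\zo}{\{0,1\}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathsf{mix}}}

\title{A Short Proof of the Spectral Expansion\\ of Monotone Subsets of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fei and Ferreira Pinto Jr.\ \cite{FFP} proved that the random walk on the hypercube censored to a monotone set $A\subseteq\zo^n$ of density $\mu(A)$ has spectral gap at least $(1-\sqrt{1-\mu(A)})/n$. Their proof uses a nonlinear heat flow and an integral inequality for Borel measures. A later elementary proof by Chang, Sun and Yu \cite{CSY} loses a factor of $2$. We give a self-contained elementary proof, a little over a page long, that keeps the original constant. It has two steps: (1)~an induction that makes a function monotone by averaging along violated edges, and (2)~an extremal argument that ends with one application of Harris's inequality.
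\end{abstract}

\section{Introduction}

Take the lazy random walk on the hypercube and forbid it to leave a set $A$. How quickly does it still mix? Ding and Mossel \cite{DM} raised this question for \emph{monotone} sets, meaning that $x\in A$ and $x\preceq y$ imply $y\in A$, where $\preceq$ is the coordinatewise order. We write $\mu(A)=|A|/2^n$.

\begin{definition}[Censored random walk, \cite{DM}]
The \emph{random walk censored to} $A\subseteq\zo^n$ moves from $x\in A$ to each neighbor of $x$ in $A$ with probability $1/(2n)$, and otherwise stays at $x$. Its mixing time $\tmix$ is the first time at which, from every starting point, its law is within total variation distance $1/4$ of the uniform distribution on $A$.
\end{definition}

For monotone sets of constant density, Ding and Mossel obtained $\tmix=O(n^3)$. Fei and Ferreira Pinto Jr.\ lowered this to $O(n^2)$.

\begin{theorem}[{\cite[Theorem 1.4]{FFP}}]\label{thm:mixing}
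For every non-empty monotone $A\subseteq\zo^n$,
\[
\tmix\le \frac{2n}{\mu(A)}\cdot\log\big(4\cdot 2^n\mu(A)\big).
\]
\end{theorem}

This paper gives a short proof of the spectral gap estimate behind this bound.

\subsection{Spectral gap}

Write $x\to y$ if $y$ is obtained from $x$ by changing one coordinate from $0$ to $1$. Let $\Var_A$ denote variance under the uniform distribution on $A$.

\begin{definition}
The \emph{energy} of $f:A\to\bR$ is
\[
\cE_A(f):=\frac{1}{2|A|}\sum_{\substack{x\to y\\ x,y\in A}}\big(f(x)-f(y)\big)^2 .
\]
\end{definition}

This is \cite[Definition 1.5]{FFP} with each edge listed once. It equals $n$ times the Dirichlet form of the censored walk. Here is the main theorem of \cite{FFP}, which we prove in full.

\begin{theorem}[{\cite[Theorem 1.6]{FFP}}]\label{thm:main}
For every non-empty monotone $A\subseteq\zo^n$ and every $f:A\to\bR$,
\[
\Var_A[f]\le\frac{1}{1-\sqrt{1-\mu(A)}}\cdot\cE_A(f).
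\]
\end{theorem}

\subsection{Proof overview: previous work}

Ding and Mossel bound the conductance of the walk. They show that if few edges join $S$ to $A\setminus S$, then both sets are close to monotone sets, and the Harris--FKG inequality limits how close they can be.

The proof in \cite{FFP} carries this plan over to real-valued functions, and has three parts. The first is a directed Poincar\'e inequality, obtained by running a nonlinear heat flow, proving that its energy decays exponentially, and bounding the length of its trajectory. The second is an approximate FKG inequality, obtained by passing to push-forward measures and applying Cauchy--Schwarz in a specially constructed integral representation. The third is an analysis of correlations that joins the other two.

Chang, Sun and Yu \cite{CSY} instead apply induction to the Poincar\'e inequality on $A$ itself. They decompose the variance and the energy over the two sections of $A$, and reduce to piecewise constant functions by checking that a certain matrix is positive semidefinite. They then verify a five-point inequality involving the densities of $A$ and its sections. To our knowledge this is the simplest earlier argument. It gives Theorem~\ref{thm:main} with the right-hand side doubled.

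\subsection{Proof overview: our work}

We keep the plan of \cite{DM,FFP}, which is to compare $f$ with an increasing function and with a decreasing one. Theorem~\ref{thm:main} is immediate from the two propositions below. In both, $A$ is a non-empty monotone set, $\|u\|^2$ is the average of $u^2$ over $A$, and ``increasing'' and ``decreasing'' are meant in the weak sense.

\paragraph{Monotone approximation.}
A function of small energy is close to monotone functions of both kinds.

\begin{proposition}\label{prop:approx}
For every $f:A\to\bR$ there are an increasing $g:A\to\bR$ and a decreasing $h:A\to\bR$ such that
\[
\|f-g\|^2+\|f-h\|^2\le\cE_A(f).
\]
\end{proposition}

We approximate $f$ on the two halves of the cube separately, and then average the approximations wherever they are in the wrong order. The cost of each averaging is paid for by the violation of the \emph{original} function on that edge. So there is no need to track how the energy evolves.

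\paragraph{Monotone separation.}
A function of large variance cannot be close to both kinds.

\begin{proposition}\label{prop:sep}
For every $f:A\to\bR$, every increasing $g:A\to\bR$ and every decreasing $h:A\to\bR$,
\[
\|f-g\|^2+\|f-h\|^2\ge\Big(1-\sqrt{1-\mu(A)}\Big)\cdot\Var_A[f].
\]
\end{proposition}

We examine only the worst triple $(f,g,h)$. If $1-\rho$ is the best constant, the first-order conditions lead to two linear inequalities between $\alpha=-\min g$ and $\beta=-\min h$:
\[
\rho\alpha\le\beta\qquad\text{and}\qquad\rho\beta\le(1-\mu(A))\,\alpha .
\]
Chaining them gives $\rho^2\le1-\mu(A)$, which explains the square root in Theorem~\ref{thm:main}.

Both propositions are implicit in \cite{FFP}, and our contribution is their proofs. Table~\ref{tab:compare} shows what replaces each part of the original argument.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
\textbf{In \cite{FFP}} & \textbf{Here}\\ \hline
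heat flow and dynamical spectral gap (Sections 4, 5) & one averaging step per coordinate\\ \hline
integral inequality for Borel measures (Section 2) & the minimum values of $g$ and $h$\\ \hline
correlation analysis (Sections 3.2, 3.3) & the identity $g+h=(1+\rho)f$\\ \hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}}\label{tab:compare}
\end{table}

\subsection{Related work}

\paragraph{Censored random walks.}
Before \cite{FFP}, Cohen \cite{Coh} had proved a spectral gap bound of order $\mu(A)/n^2$. Recently Chen \cite{Chen} proved the optimal bound $\tmix=O(n\log n)$ at constant density. That proof takes Theorem~\ref{thm:main} as an input, so our argument also shortens the route to it. Oliveira Santos, Tripathi and Youssef \cite{OSTY} showed that the corresponding log-Sobolev inequality holds for most monotone sets, but fails for some of constant density.

\paragraph{Origins of the techniques.}
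Repairing monotonicity one coordinate at a time goes back to Goldreich et al.\ \cite{GGLRS}, who swap the two values on a violated edge. Averaging them instead is the pool-adjacent-violators step of isotonic regression. It is also classical there that a best monotone fit has the same mean as the data on each of its level sets \cite{BBBB}. Our accounting of the error is a nonlinear version of the bound $\|v-\Pi_n\cdots\Pi_1v\|^2\le\sum_i\|v-\Pi_iv\|^2$ for orthogonal projections, which underlies Sen's noncommutative union bound \cite{Sen}. Equations \eqref{eq:means} below are analogues of R\'enyi's equations for maximal correlation \cite{Ren}; see \cite{KS} for maximal correlation over monotone functions. Extending a function outside $A$ by its minimum value is a device from \cite{FFP}.

\subsection{Organization of the paper}

Sections~\ref{sec:approx} and~\ref{sec:sep} prove Propositions~\ref{prop:approx} and~\ref{prop:sep}, and hence Theorem~\ref{thm:main}. Section~\ref{sec:cons} deduces Theorem~\ref{thm:mixing} and recovers the approximate FKG inequality of \cite{FFP}. The proof of Theorem~\ref{thm:main} uses no outside result except Harris's inequality, whose short proof is recalled in Appendix~\ref{app}.

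\paragraph{Notation.}
We write $t^+=\max\{t,0\}$. For a non-empty set $S$, we write $\one_S$ for its indicator and $\bE_S[u]$ for the average of $u$ over $S$. Without a subscript, $\bE$ is the average over the whole cube. Logarithms are natural.

\section{Monotone approximation}\label{sec:approx}

We first work on the whole cube. After division by $2^n$, the following lemma is the directed Poincar\'e inequality \cite[Theorem 1.10]{FFP}.

\begin{lemma}\label{lem:directed}
For every $f:\zo^n\to\bR$ there is an increasing $g:\zo^n\to\bR$ with
\[
\sum_{x}\big(f(x)-g(x)\big)^2\le\frac12\sum_{x\to y}\Big(\big(f(x)-f(y)\big)^+\Big)^2 .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, taking $g=f$ when $n=0$. For $n\ge1$, let $g_0,g_1$ be the increasing functions on $\zo^{n-1}$ that the lemma provides for $f(\cdot,0)$ and $f(\cdot,1)$. Put $m=(g_0+g_1)/2$ and
\[
g(z,0):=\min\{g_0(z),m(z)\},\qquad g(z,1):=\max\{g_1(z),m(z)\}.
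\]
Both expressions are increasing in $z$, and $g(z,0)\le m(z)\le g(z,1)$. So $g$ is increasing.

The edges in the first $n-1$ directions pay for the squared errors of $g_0$ and $g_1$. Fix $z$, and let $d=f(z,0)-f(z,1)$ and $e=g_0(z)-g_1(z)$. It remains to show that passing from $g_0,g_1$ to $g$ adds at most $\frac12(d^+)^2$ to the total squared error at $(z,0)$ and $(z,1)$.

If $e\le0$, nothing changes. If $e>0$, both values become $m(z)$. The sum of the two errors then stays the same, while their difference goes from $d-e$ to $d$. Since $u^2+v^2=\frac12(u+v)^2+\frac12(u-v)^2$, the squared error changes by $\frac12d^2-\frac12(d-e)^2$. This is at most $\frac12d^2$, and it is negative when $d\le0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Extend $f$ to the cube by giving it the value $\min_A f$ outside $A$, and apply Lemma~\ref{lem:directed}. An edge $x\to y$ with $x\notin A$ contributes nothing to the right-hand side, and an edge with $x\in A$ also has $y\in A$. Restricting $g$ to $A$ therefore gives
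\[
\|f-g\|^2\le\frac1{2|A|}\sum_{\substack{x\to y\\x,y\in A}}\Big(\big(f(x)-f(y)\big)^+\Big)^2 .
\]
The same argument for $-f:A\to\bR$ gives an increasing function $-h$, and bounds $\|f-h\|^2$ by the same expression with $f(x)$ and $f(y)$ exchanged. The two bounds add up to $\cE_A(f)$.
\end{proof}

\section{Monotone separation}\label{sec:sep}

We use Harris's inequality in the following form.

\begin{lemma}[Harris \cite{Har}]\label{lem:harris}
If $F:\zo^n\to\bR$ is increasing and $C\subseteq\zo^n$ is a non-empty monotone set, then $\bE_C[F]\ge\bE[F]$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
We may assume $|A|\ge2$. Choose $(f,g,h)$ to minimize $\|f-g\|^2+\|f-h\|^2$ subject to $\bE_A[f]=0$, $\|f\|=1$, $g$ increasing and $h$ decreasing. A minimizer exists because the triples of value at most $2$ form a non-empty compact set. Call the minimum $1-\rho$. Shifting and scaling three functions together shows that
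\begin{equation}\label{eq:best}
\|f'-g'\|^2+\|f'-h'\|^2-(1-\rho)\Var_A[f']\ge0
\end{equation}
for all $f'$, all increasing $g'$ and all decreasing $h'$, with equality at $(f,g,h)$. So we must show that $\rho\le\sqrt{1-\mu(A)}$, and we may assume $\rho>0$.

\medskip\noindent\textbf{First-order conditions.}
Since $f'$ is unconstrained in \eqref{eq:best}, the gradient in $f'$ vanishes at the minimizer. This says that $(f-g)+(f-h)=(1-\rho)f$, or
\begin{equation}\label{eq:sum}
g+h=(1+\rho)f .
\end{equation}
Adding a constant to $g$ or to $h$ is allowed, so minimality gives $\bE_A[g]=\bE_A[h]=0$. Thus $\alpha:=-\min g$ and $\beta:=-\min h$ are nonnegative. They are not both zero, since otherwise $g=h=0$, contradicting \eqref{eq:sum}. Let
\[
B:=\{x\in A:g(x)=-\alpha\},\qquad C:=\{x\in A:h(x)=-\beta\}.
\]
As $g$ takes finitely many values, $g+t\one_B$ is still increasing for all small $t$ of either sign. Differentiating $\|f-g-t\one_B\|^2$ at $t=0$ gives $\bE_B[f]=\bE_B[g]=-\alpha$. In the same way $\bE_C[f]=\bE_C[h]=-\beta$. Averaging \eqref{eq:sum} over $B$ and over $C$, we obtain
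\begin{equation}\label{eq:means}
\bE_B[h]=-\rho\alpha,\qquad \bE_C[g]=-\rho\beta .
\end{equation}

\noindent\textbf{Comparing the two minima.}
Since $h\ge-\beta$ everywhere, the first equation in \eqref{eq:means} gives $\rho\alpha\le\beta$.

The set $C$ is monotone, because $A$ is monotone and $h$ is decreasing. The nonnegative function $g+\alpha$, extended by zero outside $A$, is increasing on the cube and has mean $\mu(A)\alpha$. By the second equation in \eqref{eq:means} and Lemma~\ref{lem:harris},
\[
\alpha-\rho\beta=\bE_C[g+\alpha]\ge\mu(A)\,\alpha .
\]
Altogether,
\begin{equation}\label{eq:chain}
\rho^2\alpha\le\rho\beta\le(1-\mu(A))\,\alpha .
\end{equation}
If $\alpha$ were zero, \eqref{eq:chain} would force $\beta=0$ as well. Hence $\alpha>0$ and $\rho^2\le1-\mu(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $f$, take $g$ and $h$ from Proposition~\ref{prop:approx}. By Proposition~\ref{prop:sep},
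\[
\Big(1-\sqrt{1-\mu(A)}\Big)\Var_A[f]\le\|f-g\|^2+\|f-h\|^2\le\cE_A(f).\qedhere
\]
\end{proof}

\begin{example}[A tight case]
Let $A=\{10,11,01\}$, so that $1-\sqrt{1-\mu(A)}=\frac12$. Listing values in this order, take $f=(1,0,-1)$, $g=(\frac12,\frac12,-1)$ and $h=(1,-\frac12,-\frac12)$. Then $\Var_A[f]=\frac23$ and $\|f-g\|^2+\|f-h\|^2=\cE_A(f)=\frac13$, so Theorem~\ref{thm:main} holds with equality. Here $\rho=\frac12$, $\alpha=1$ and $\beta=\frac12$, and both inequalities in \eqref{eq:chain} are equalities.
\end{example}

\section{Mixing time and approximate FKG}\label{sec:cons}

The passage from the spectral gap to the mixing time is standard (see \cite[Chapter 12]{LP}). We include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
The transition matrix is symmetric and lazy, so its eigenvalues lie in $[0,1]$. Since $1-\sqrt{1-\mu(A)}\ge\mu(A)/2$, Theorem~\ref{thm:main} shows that its eigenvalues on mean-zero functions are at most $1-\mu(A)/(2n)$. By Cauchy--Schwarz, the total variation distance to uniform after $t$ steps is at most $\frac12\sqrt{|A|}\,e^{-t\mu(A)/(2n)}$. This is at most $\frac14$ once $t\ge T:=\frac{n}{\mu(A)}\log(4|A|)$. As $T\ge1$, we get $\tmix\le\lceil T\rceil\le2T$.
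\end{proof}

The approximate FKG inequality, an ingredient of the original proof, now comes out as a corollary.

\begin{corollary}[{\cite[Theorem 1.12]{FFP}}]
Under the uniform distribution on a monotone set $A$, any two non-constant increasing functions $u,v:A\to\bR$ have correlation coefficient at least $-\sqrt{1-\mu(A)}$.
\end{corollary}

\begin{proof}
Normalize $u$ and $v$ to have mean $0$ and variance $1$. We may assume that $r:=-\bE_A[uv]$ is positive. Take $f=u-v$, $g=(1+r)u$ and $h=-(1+r)v$. Then $\|f-g\|^2=\|f-h\|^2=1-r^2$ and $\Var_A[f]=2(1+r)$. Proposition~\ref{prop:sep} gives $1-r\ge1-\sqrt{1-\mu(A)}$.
\end{proof}

\appendix

\section{Harris's inequality}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:harris}]
We recall the standard induction showing that $\bE[FG]\ge\bE[F]\,\bE[G]$ for increasing $F,G:\zo^n\to\bR$. The lemma is the case $G=\one_C$. For $n=0$ there is nothing to prove. For $n\ge1$, let $a_j$ and $b_j$ be the averages of $F$ and $G$ over the half-cube $\{x_n=j\}$, so that $a_0\le a_1$ and $b_0\le b_1$. The inductive hypothesis on each half gives
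\[
\bE[FG]\ge\frac{a_0b_0+a_1b_1}{2}=\bE[F]\,\bE[G]+\frac{(a_1-a_0)(b_1-b_0)}{4}\ge\bE[F]\,\bE[G].\qedhere
\]
\end{proof}

\end{document}
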